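\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\para}{\medskip\noindent}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip\noindent}

\begin{document}
\title[Local Torelli theorem for complete intersections]
{Brieskorn lattices and the local Torelli theorem\\
for complete intersection singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the local Torelli theorem for every smoothing of an isolated
complete intersection singularity of dimension at least two: nearby
members of its miniversal deformation have distinct Brieskorn lattices.
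This extends theorems of M.~Saito and C.~Hertling on functions on a
smooth space.
It follows that a family with constant Milnor numbers and mutually
isomorphic Brieskorn lattices is trivial, and that the marked global
Torelli theorem holds for semi-weighted-homogeneous complete
intersections with fixed principal part.
The proof attaches a closed form on the punctured singularity to a
deformation which does not move the lattice, and shows that this form
extends to the ambient space.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $n\ge2$, $k\ge1$ and $N=n+k$. For a holomorphic map germ
$F=(F_1,\dots,F_k):(\bC^N,0)\to(\bC^k,0)$, put
$$
X=\{F_1=\dots=F_{k-1}=0\},\qquad f=F_k|_X,\qquad Y=F^{-1}(0).
$$
We assume throughout that
$$
\text{the Jacobian matrix of $F$ has rank $k$ at every point of
$X\setminus\{0\}$.}\leqno(0.1)
$$
Then $Y$ is an isolated complete intersection singularity of dimension
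$n$, and $f:X\to(\bC,0)$ is a smoothing of it. Every such singularity
has one-parameter smoothings, and all of them are of this form.

Let $t$ be the coordinate on the target of $f$. The groups
$H^n(f^{-1}(t),\bZ)$ of the Milnor fibers form a local system of rank
$\mu=\mu(Y)$ on a punctured disk. Each $a\in\cO:=\cO_{\bC^N,0}$ gives a
holomorphic section
$$
[a]:\ t\longmapsto\Bigl[\,a\,\frac{dx_1\wedge\dots\wedge dx_N}
{dF_1\wedge\dots\wedge dF_k}\Bigr]\in H^n(f^{-1}(t),\bC).
$$
These sections form a free $\bC\{t\}$-module $L=L(X,f)$ of rank $\mu$,
the {\it Brieskorn lattice}, see [2], [5]. An isomorphism of Brieskorn
lattices is an isomorphism of the integral local systems carrying one
lattice to the other. The Torelli problem asks to what extent $L(X,f)$
determines the pair $(X,f)$, and hence $Y$.

This problem has been studied mainly for $k=1$, that is, for a function
on a smooth space, see [7], [8], [9], [10], [13]. There M.~Saito [13]
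proved that the period map given by $L$ on the $\mu$-constant stratum
is locally injective where the stratum is smooth, and locally has finite
fibers in general. C.~Hertling [9] strengthened this to an immersion
theorem. His global Torelli conjecture [7] is open, and we do not settle
it here. For complete intersections, the lattice and its connection were
constructed by G.-M.~Greuel [5], and E.~Looijenga studied a period map in
the weighted homogeneous case [11, Ch.~9]. To our knowledge, the local
Torelli problem has remained open for general complete intersections. We
solve it in every dimension $n\ge2$.

Both $X$ and $f$ are allowed to vary. The space of first order
deformations of the pair is the $\cO$-module of finite length
$$
T=\cO_{X,0}^{\,k}\Big/\sum_{j=1}^N\cO_{X,0}\,\partial F/\partial x_j.
$$
If polynomial vectors $v^1,\dots,v^\tau$ give a $\bC$-basis of $T$, then
$$
F_s=F+s_1v^1+\dots+s_\tau v^\tau\leqno(0.2)
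$$
defines the miniversal deformation $(X_s,f_s)$ over a small polydisk
$S\subset\bC^\tau$, see [1], [3]. Take a small disk $\Delta$ in the
$t$-line and an annulus $A$ along its boundary. For small $s$ the fibers
of $f_s$ over $A$ are smooth, and parallel transport identifies their
cohomology with that for $s=0$. The sections $[a]$ for $F_s$, with
$a\in\bC[x]$, therefore generate an $\cO(\Delta)$-module $L_s$ of
sections of one fixed flat bundle on $A$, see 3.1. Our main result is the
following (see 3.2).

\para
{\bf Theorem~1.}
{\it If $s,s'$ are sufficiently near $0$ and $L_s\subset L_{s'}$, then
$s=s'$. In particular, the period map $s\mapsto L_s$ is injective on a
neighborhood of $0$ in $S$.}

\medskip
No homogeneity or genericity is assumed. Even for a hypersurface $Y$,
this goes beyond the classical case, since the total space of the
smoothing may be singular.

Let $S_\mu\subset S$ be the set of $s$ for which $Y_s=F_s^{-1}(0)$ has a
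point $x_s$ with $\mu(X_s,x_s)=\mu(X)$ and $\mu(Y_s,x_s)=\mu(Y)$. This
point is unique, and we write $L(X_s,f_s)$ for the lattice of the germ at
$x_s$. Its local system is identified with that of $(X,f)$, see 3.3. We
refer to this identification as the marking.

\para
{\bf Theorem~2.}
{\it After shrinking $S$, the following hold.

\noindent
$(a)$ Distinct points of $S_\mu$ have distinct marked Brieskorn lattices.

\noindent
$(b)$ Each isomorphism class of Brieskorn lattices occurs for at most
countably many points of $S_\mu$.

\noindent
$(c)$ Let $(X_u,f_u)$, $u\in(\bC,0)$, be a holomorphic family of germs
deforming $(X,f)$, with $\mu(X_u)$ and $\mu(Y_u)$ constant. If the
lattices $L(X_u,f_u)$ are mutually isomorphic, then the family is
trivial. In particular the germs $Y_u$ are mutually isomorphic.}

\medskip
A $\bC^*$-action turns this into a global statement. Suppose that each
$F_i$ is weighted homogeneous of degree $d_i$ for positive weights.
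Choose $v^j$ homogeneous of weight $\nu_j$, which means that its $i$-th
component has degree $d_i+\nu_j$. The vector space
$$
S_+=\{s\in\bC^\tau: s_j=0\ \text{whenever}\ \nu_j\le0\}
$$
parametrizes semi-weighted-homogeneous germs at $0$ with principal part
$F$.

\para
{\bf Corollary~1.}
{\it The map sending $s$ to the marked lattice $L(X_s,f_s)$ is injective
on the whole of $S_+$.}

\medskip
For $k=1$ compare [8], [13]. These results come from an infinitesimal
theorem. The sections $[a]$ are defined over the complement of the
discriminant of $F$ in $\bC^k$. Let $\nabla_i$ be the Gauss-Manin
derivative along the $i$-th coordinate $y_i$ of $\bC^k$, and identify the
$t$-line with the $y_k$-axis. For $v=(v_1,\dots,v_k)\in\cO^k$ put
$$
P(v)=\Bigl(\sum_{i=1}^k\nabla_i[v_i]\Bigr)\Big|_{y=(0,\dots,0,t)}.
\leqno(0.3)
$$
The derivative of $[a]$ along the deformation $F+\sigma v$ is $-P(av)$,
see 1.3.

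\para
{\bf Theorem~3.}
{\it If $v\in\cO^k$ has nonzero class in $T$, then $P(av)\notin L$ for
some polynomial $a$. If the $(n-1)$-th Betti number of the link of $Y$
vanishes, one can take $a=1$.}

\medskip
The choice $a=1$ does not suffice in general, and Theorem~1 fails for
$n=1$, see 3.6. For $k=1$, the known proof uses the invertibility of
$\partial_t$ on the Gauss-Manin system, together with the identification
of $T$ with $L/\partial_t^{-1}L$. For $k\ge2$, a deformation of $X$
differentiates the periods in directions transversal to the $t$-line, so
that $P(v)$ is not obtained by applying $\partial_t$ to a given element
of $L$.

We argue on the special fiber instead. If Theorem~3 failed, we would find
$v$ in the socle of $T$ with $P(v)\in L$. It gives a closed holomorphic
$(n-1)$-form on $Y\setminus\{0\}$ whose product with any element of the
maximal ideal extends to $\bC^N$. We show that such a form itself
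extends, and that this forces $v=0$ in $T$. The passage between
deformations, vector fields and $(n-1)$-forms, and the study of these
forms on a resolution, follow ideas used by Greuel [6],
Looijenga and Steenbrink [12], and van Straten and Steenbrink [15].

Sect.~1 collects the facts on periods that we need. Sect.~2 contains the
extension theorem for closed forms and the proof of Theorem~3. The period
map is treated in Sect.~3, where we prove Theorems~1 and~2 and
Corollary~1.

\sect{1. Periods of complete intersections}%
{\bf 1.1.~Brieskorn modules.}
Let $\Phi:(\bC^{n+l},0)\to(\bC^l,0)$ define an isolated complete
intersection singularity of dimension $n$ with Milnor number $\mu$. Let
$\Phi:\cX\to U$ be a good representative [11, Ch.~2], where $U$ is a
small polydisk and $\cX$ is its inverse image in a Milnor ball. Let
$\Sigma\subset U$ be the discriminant, and $H=R^n\Phi_*\bC$ on
$U\setminus\Sigma$. We write $dx$ and $d\Phi$ for the exterior products
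of all the $dx_j$ and of all the $d\Phi_i$. The form $dx/d\Phi$ on the
smooth part of a fiber is defined by $d\Phi\wedge(dx/d\Phi)=dx$, and
$[a]$ denotes the section of $H\otimes\cO_{U\setminus\Sigma}$ given by
$a\,dx/d\Phi$. We use the following theorem of Greuel, see [5] and
[11, Ch.~8].

\para
(G) {\it The sheaf
$\cH''=\Phi_*\Omega_\cX^{n+l}/d\Phi\wedge d\,\Phi_*\Omega_\cX^{n-1}$ is a
free $\cO_U$-module of rank $\mu$ near $0$. Its stalk at $0$ is
$$
H''_\Phi=\Omega^{n+l}_{\cX,0}/d\Phi\wedge d\Omega^{n-1}_{\cX,0},
$$
and $a\,dx\mapsto[a]$ identifies its restriction to $U\setminus\Sigma$
with $H\otimes\cO_{U\setminus\Sigma}$.}

\medskip
The module $H''_\Phi$ has a basis consisting of polynomial forms. Indeed,
its quotient by the maximal ideal of $\cO_{U,0}$ is the finite
dimensional cokernel of a continuous linear map between finite sums of
copies of $\bC\{x\}$. By the open mapping theorem this cokernel is
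Hausdorff. Hence the dense subspace of polynomial forms surjects onto it,
and Nakayama's lemma applies.

\para
{\bf 1.2.~Restriction to the $t$-line.}
Take $\Phi=F$. Let $\fm$ be the maximal ideal of $\cO$, and put
$$
I_X=(F_1,\dots,F_{k-1}),\qquad I_Y=(F_1,\dots,F_k).
$$
We also write $f$ for $F_k$. By (0.1), the $t$-line meets $\Sigma$ at
most at $0$. Let $G$ be the space of germs at $0$ of holomorphic sections
of the cohomology bundle over the punctured $t$-line. It contains $L$ and
all the $P(v)$. For $a\in\cO$ we have
$$
[a]=0\ \text{in}\ G\quad\Longrightarrow\quad
a\,dx\in dF\wedge d\Omega^{n-1}_{\bC^N,0}+I_X\,dx.\leqno(1.2.1)
$$
To see this, expand $a\,dx$ in a basis of $H''_F$. By (G) the
coefficients vanish on the $t$-line, so they lie in
$(y_1,\dots,y_{k-1})$.

\para
{\bf 1.3.~Lemma.}
{\it Let $a\in\cO$, $v\in\cO^k$, and let $\xi$ be a germ of vector field
on $\bC^N$. Outside the discriminant of $F$ we have
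$$
[F_ja]=y_j[a],\qquad [\dv\xi]=\sum_i\nabla_i[\xi F_i].\leqno(1.3.1)
$$
If $[a]_\sigma$ denotes the section defined by $F+\sigma v$, then}
$$
\nabla_{\partial/\partial\sigma}[a]_\sigma\big|_{\sigma=0}
=-\sum_i\nabla_i[av_i].\leqno(1.3.2)
$$

\para
{\it Proof.}
The first equality is clear. Let $\gamma$ be an $n$-cycle in a smooth
fiber, $\Gamma$ its iterated Leray tube, and
$\Pi=\prod_i(F_i+\sigma v_i-y_i)$. For nearby values of $(y,\sigma)$, the
period of $[a]_\sigma$ over the parallel transport of $\gamma$ is
$$
(2\pi\sqrt{-1})^{-k}\int_\Gamma a\,dx/\Pi,
$$
with $\Gamma$ fixed. Now (1.3.2) follows from
$\partial_\sigma\Pi^{-1}=-\sum_iv_i\,\partial_{y_i}\Pi^{-1}$. For
$\sigma=0$ we have
$$
d(\Pi^{-1}\iota_\xi dx)=\Bigl(\Pi^{-1}\dv\xi
-\sum_i(\xi F_i)\,\partial_{y_i}\Pi^{-1}\Bigr)dx,
$$
and Stokes' theorem gives the second equality of (1.3.1).

\para
{\bf 1.4.~The induced map on $T$.}
By (1.3.1) we have in $G$
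$$
P(\xi F)=[\dv\xi],\qquad P(F_jv)=[v_j]\ \ (j<k),\qquad
P(fv)=[v_k]+tP(v).
$$
Thus $P$ induces a $\bC$-linear map $\overline P:T\to G/L$, and
$$
\operatorname{Ker}\overline P\ \text{is stable under multiplication by}\ f.
\leqno(1.4.1)
$$
The first assertion of Theorem~3 says that this kernel contains no
nonzero $\cO$-submodule of $T$.

\sect{2. Closed forms and the infinitesimal theorem}%
{\bf 2.1.~Ambient forms and vector fields.}
We represent $Y$ by its intersection with a small open ball, which is
shrunk whenever necessary. It is a reduced contractible Stein space, and
$Y^*=Y\setminus\{0\}$ is homotopy equivalent to the link. Put
$\omega=dx/dF$ on $Y^*$. A holomorphic form on $Y^*$ is called
{\it ambient} if near $0$ it is the restriction of a holomorphic form on
$(\bC^N,0)$.

For $\theta\in\Omega^{n-1}_{\bC^N,0}$, define a vector field $\xi_\theta$
by
$$
(\xi_\theta h)\,dx=dF\wedge dh\wedge\theta\qquad(h\in\cO).
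$$
Then $\xi_\theta F_i=0$ for all $i$. On $Y^*$ we have
$dh\wedge\theta=(\xi_\theta h)\,\omega=dh\wedge\iota_{\xi_\theta}\omega$
for every $h$, and hence
$$
\iota_{\xi_\theta}\omega=\theta|_{Y^*}.\leqno(2.1.1)
$$

\para
{\bf 2.2.~Lemma.}
{\it If a vector field $\zeta$ satisfies $\zeta F_i\in I_X$ for
$1\le i\le k$, then $\zeta\equiv\xi_\theta$ modulo $I_X$ for some
$\theta$.}

\para
{\it Proof.}
The ring $R=\cO_{X,0}$ is Cohen-Macaulay of dimension $n+1=N-k+1$. By
(0.1), the maximal minors of the Jacobian matrix generate an ideal of $R$
of finite colength. So this ideal has depth at least $N-k+1$, which
implies that the Buchsbaum-Rim complex
$$
\textstyle\bigwedge^{k+1}R^N\longrightarrow R^N\longrightarrow R^k
$$
of the Jacobian matrix is exact in the middle, see [4, Thm.~A2.10]. The
first map sends the basis vector indexed by $J\subset\{1,\dots,N\}$ to
$\pm\xi_\theta$, where $\theta=\bigwedge_{j\notin J}dx_j$. The lemma
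follows.

\para
{\bf 2.3.~Lemma.}
{\it A closed holomorphic $(n-1)$-form $\eta$ on $Y^*$ whose class in
$H^{n-1}(Y^*,\bC)$ vanishes is ambient.}

\para
{\it Proof.}
The modules of K\"ahler differentials of an isolated complete
intersection singularity satisfy
$\operatorname{depth}\Omega^p_{Y,0}\ge n-p$ for $0\le p\le n$, see [5].
By Scheja's theorem [14], the local cohomology $H^j_{\{0\}}(\Omega^p_Y)$
then vanishes for $j<n-p$. As $Y$ is Stein, we get
$$
H^0(Y^*,\Omega^{n-2})=H^0(Y,\Omega_Y^{n-2}),\qquad
H^q(Y^*,\Omega^{n-2-q})=0\quad(q\ge1).\leqno(2.3.1)
$$
The stupid truncation of the de Rham complex of $Y^*$ gives an exact
sequence
$$
{\mathbb H}^{n-2}(Y^*,\Omega^{\le n-2})\longrightarrow
{\mathbb H}^{n-1}(Y^*,\Omega^{\ge n-1})\longrightarrow H^{n-1}(Y^*,\bC),
$$
whose middle term is the space of closed holomorphic $(n-1)$-forms. By
the vanishing in (2.3.1), the first term is a quotient of
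$H^0(Y^*,\Omega^{n-2})$. Hence $\eta=d\beta$ for a holomorphic
$(n-2)$-form $\beta$ on $Y^*$. The first equality of (2.3.1) shows that
$\beta$ is ambient, and so is $\eta$.

\medskip
The next proposition removes the cohomological hypothesis for the forms
that come from the socle of $T$.

\para
{\bf 2.4.~Proposition.}
{\it Let $\eta$ be a closed holomorphic $(n-1)$-form on $Y^*$. If
$x_j\eta$ is ambient for $1\le j\le N$, then $\eta$ is ambient.}

\para
{\it Proof.}
Take a resolution $\tY\to Y$, isomorphic over $Y^*$, such that
$\fm\cO_{\tY}$ is invertible and the reduced inverse image $E$ of $0$ is
a simple normal crossing divisor. We claim that
$$
\eta\in H^0\bigl(\tY,\Omega^{n-1}_{\tY}(\log E)(-E)\bigr).\leqno(2.4.1)
$$

Near a given point of $E$, one of the coordinates $x_j$ generates
$\fm\cO_{\tY}$. Call it $h$. Writing $x_l=hu_l$, we find
$$
dx_l=h\,(du_l+u_l\,dh/h)\in h\,\Omega^1_{\tY}(\log E).
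$$
So ambient $p$-forms lie in $h^p\,\Omega^p_{\tY}(\log E)$. Since $h\eta$
is ambient,
$$
\eta\in h^{n-2}\,\Omega^{n-1}_{\tY}(\log E).
$$
This proves (2.4.1) for $n\ge3$.

Let $n=2$. Then $\eta$ is a closed logarithmic $1$-form. Its residues
$r_i$ along the components $E_i$ are constants satisfying
$\sum_ir_i[E_i]=0$ in $H^2(\tY,\bC)$. The intersection matrix of the
$E_i$ is negative definite, so all the $r_i$ vanish and $\eta$ is
holomorphic on $\tY$. For (2.4.1) it remains to show that its pull-back
to each $E_i$ is zero. Take coordinates $(z,w)$ at a general point of
$E_i=\{z=0\}$, and let $e\ge1$ be the order of $h$ along $E_i$. Separating
the constant coefficients of the ambient form $h\eta$, we write
$$
h\eta=d\ell+\rho,\qquad \rho\in\fm\,\Omega^1_{\bC^N,0},
$$
where $\ell$ is a linear function on $\bC^N$. The pull-back of $\rho$
lies in $z^{2e}\Omega^1_{\tY}(\log E)$. Let $h_0(w)\ne0$ and $\ell_0(w)$
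be the coefficients of $z^e$ in $h$ and $\ell$, and let $\eta_0(w)dw$ be
the pull-back of $\eta$ to $E_i$. Comparing both sides modulo
$z^{e+1}\Omega^1_{\tY}(\log E)$ gives
$$
h_0\eta_0\,dw=e\,\ell_0\,\frac{dz}{z}+d\ell_0.
$$
The coefficient of $dz/z$ shows that $\ell_0=0$, and then $\eta_0=0$.
Thus (2.4.1) holds also for $n=2$.

The complex $\Omega^\bullet_{\tY}(\log E)(-E)$ resolves the extension by
zero of $\bC_{Y^*}$. By (2.4.1), the class of $\eta$ in
$H^{n-1}(Y^*,\bC)$ therefore comes from
$$
H^{n-1}(\tY,E;\bC)=H^{n-1}(Y,\{0\};\bC)=0.
$$
We conclude by Lemma~2.3.

\para
{\bf 2.5.~Proposition.}
{\it Let $v\in\cO^k$ satisfy $P(v)\in L$, and assume $fv=0$ in $T$. Then
there is a closed holomorphic $(n-1)$-form $\eta$ on $Y^*$ with the
following properties.

\noindent
$(a)$ If $h\in\cO$ and $hv=0$ in $T$, then $h\eta$ is ambient.

\noindent
$(b)$ If $\eta$ is ambient, then $v=0$ in $T$.}

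\para
{\it Proof.}
Since $fv=0$ in $T$, there are a vector field $\xi$ and a matrix
$c=(c_{ij})$ over $\cO$ such that
$$
\xi F_i=\sum_{j=1}^kc_{ij}F_j,\qquad c_{ik}=v_i\qquad(1\le i\le k).
\leqno(2.5.1)
$$
In particular $\xi$ is tangent to $Y^*$. By (1.3.1),
$$
[\dv\xi]=\sum_{i,j}\nabla_i\bigl(y_j[c_{ij}]\bigr)
=[\tr c]+\sum_jy_j\sum_i\nabla_i[c_{ij}].
$$
Write $P(v)=[b]$ with $b\in\cO$. Restriction to the $t$-line gives
$$
[\dv\xi-\tr c]=tP(v)=[fb]\quad\text{in}\ G.
$$
By (1.2.1) there is $\theta_0\in\Omega^{n-1}_{\bC^N,0}$ with
$(\dv\xi-\tr c)\,dx\equiv dF\wedge d\theta_0$ modulo $I_Y\,dx$. Hence
$$
(\dv\xi-\tr c)\,\omega=d\theta_0\quad\text{on}\ Y^*.\leqno(2.5.2)
$$
On the other hand, (2.5.1) shows that the Lie derivative of $dF$ along
$\xi$ equals $(\tr c)\,dF$ at the points of $Y$. Near a point of $Y^*$,
take an $n$-form $\widetilde\omega$ on $\bC^N$ with
$dF\wedge\widetilde\omega=dx$, and differentiate this identity along
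$\xi$. Using Cartan's formula on $Y^*$, we obtain
$$
d(\iota_\xi\omega)=(\dv\xi-\tr c)\,\omega.\leqno(2.5.3)
$$
By (2.5.2) and (2.5.3), the form
$$
\eta=\iota_\xi\omega-\theta_0|_{Y^*}
$$
is closed.

Assume $hv=0$ in $T$. Then $hv\equiv\zeta F$ modulo $I_X$ for some vector
field $\zeta$. By (2.5.1) we have $\xi F\equiv fv$ modulo $I_X$, and so
$(h\xi-f\zeta)F\equiv0$. Lemma~2.2 gives
$h\xi-f\zeta\equiv\xi_\theta$ modulo $I_X$ for some $\theta$. Thus
$h\xi=\xi_\theta$ on $Y^*$, and $h\eta=(\theta-h\theta_0)|_{Y^*}$ by
(2.1.1). This proves $(a)$.

Assume that $\eta$ is ambient. Then $\iota_\xi\omega=\theta|_{Y^*}$ for
some $\theta$. As $\omega$ vanishes nowhere, (2.1.1) shows that
$\xi=\xi_\theta$ on $Y^*$. Since $Y$ is reduced, the coefficients of
$\xi-\xi_\theta$ lie in $I_Y$. So $\xi\equiv\xi_\theta+f\xi'$ modulo
$I_X$ for some vector field $\xi'$, and
$$
fv\equiv\xi F\equiv f\,\xi'F\quad\text{modulo}\ I_X.
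$$
The function $f$ is not a zero divisor in $\cO_{X,0}$. Hence
$v\equiv\xi'F$, which proves $(b)$.

\para
{\bf 2.6.~Proof of Theorem~3.}
Suppose that $v\ne0$ in $T$, and that $P(av)\in L$ for every polynomial
$a$. The module $T$ has finite length. After multiplying $v$ by a
monomial, we may therefore assume
$$
P(v)\in L,\qquad v\ne0\ \text{in}\ T,\qquad \fm v=0\ \text{in}\ T.
$$
Let $\eta$ be the form given by Proposition~2.5. By $(a)$, all the
$x_j\eta$ are ambient. Then $\eta$ is ambient by Proposition~2.4, and
$(b)$ gives $v=0$ in $T$. This is a contradiction.

Suppose next that $H^{n-1}(Y^*,\bC)=0$ and
$\operatorname{Ker}\overline P\ne0$. Since $f$ is nilpotent on $T$,
(1.4.1) provides a nonzero $v$ in this kernel with $fv=0$. The
corresponding form $\eta$ is ambient by Lemma~2.3, and $(b)$ again gives
a contradiction. Theorem~3 is proved.

\sect{3. The period map}%
{\bf 3.1.~Lattices on an annulus.}
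We apply 1.1 to the map
$$
\Phi(x,s)=(F_s(x),s),
$$
with $F_s$ as in (0.2). Its special fiber is $Y$. Choose polynomials
$a_1,\dots,a_\mu\in\bC[x]$ giving a basis of $\cH''$ on a small polydisk
$U=D\times S\subset\bC^k\times\bC^\tau$. Let $\Delta=\{|t|<\delta\}$ be
relatively compact in the $y_k$-axis of $D$, and put
$$
\Delta^*=\Delta\setminus\{0\},\qquad A=\{\delta/2<|t|<\delta\}.
$$
By (0.1), $\Delta^*\times\{0\}$ and $\overline A\times\{0\}$ do not meet
the discriminant. We shrink $S$ so that $\overline A\times S$ does not
meet it either. As $S$ is contractible, $H|_{A\times S}$ is canonically
the pull-back of $H_A:=H|_{A\times\{0\}}$.

For $a\in\bC[x]$, let $[a]_s\in\Gamma(A,H_A\otimes\cO_A)$ be the
restriction of $[a]$ to $A\times\{s\}$. By definition $L_s$ is the
$\cO(\Delta)$-module generated by these sections. Put $e_j(s)=[a_j]_s$.
By (G), the $e_j(s)$ form a frame over $A$, and every polynomial $a$ has
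an expansion
$$
[a]_s=\sum_jb_j(t,s)\,e_j(s),\qquad b_j\in\cO(\Delta\times S).
\leqno(3.1.1)
$$
In particular
$$
L_s=\bigoplus_{j=1}^\mu\cO(\Delta)\,e_j(s).\leqno(3.1.2)
$$

\para
{\bf 3.2.~Proof of Theorem~1.}
Define holomorphic functions $M_{ij}$ on $A\times S\times S$ by
$$
e_i(s)=\sum_jM_{ij}(t,s,s')\,e_j(s').
$$
For $r\ge1$, let $\Psi_{ijr}(s,s')$ be the coefficient of $t^{-r}$ in the
Laurent expansion of $M_{ij}$. These functions are holomorphic on
$S\times S$ and vanish on the diagonal. By (3.1.2), the inclusion
$L_s\subset L_{s'}$ holds exactly when all of them vanish at $(s,s')$.

We claim that their differentials at $(0,0)$ with respect to $s$ span the
dual of $\bC^\tau$. Suppose that
$\partial=\sum_j\kappa_j\,\partial/\partial s_j$, with $\kappa_j\in\bC$,
annihilates all of them at $(0,0)$. Then the $\partial M_{ij}(t,0,0)$
extend holomorphically to $\Delta$, and so $\partial e_i(0)\in L_0$.
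Differentiating (3.1.1), we get
$$
\partial[a]_s\big|_{s=0}\in L_0\quad\text{for every}\ a\in\bC[x].
$$
By (1.3.2) the left-hand side is $-P(av)$, where $v=\sum_j\kappa_jv^j$.
The sections $P(av)$ and $e_j(0)$ are holomorphic on $\Delta^*$, so a
linear relation between them over $\cO(\Delta)$ extends from $A$ to
$\Delta^*$. Thus $P(av)\in L$ for every polynomial $a$. Theorem~3 gives
$v=0$ in $T$, that is, $\kappa_j=0$ for all $j$. This proves the claim.

We can now select $\tau$ of the functions $\Psi_{ijr}$ whose Jacobian
matrix with respect to $s$ is invertible at $(0,0)$. By the implicit
function theorem, for each small $s'$ they have exactly one common zero
$s$ in a fixed neighborhood of $0$. This zero is $s=s'$, and Theorem~1
follows.

\para
{\bf 3.3.~The $\mu$-constant stratum.}
By the L\^e-Greuel formula, the maximal minors of the Jacobian matrix of
$F$ generate an ideal of colength $\mu(X)+\mu(Y)$ in $\cO_{X,0}$. The sum
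of the corresponding colengths over the points of $X_s$ is independent of
$s$, see [5] and [11, Ch.~4--5]. For $s\in S_\mu$, it follows that $x_s$
is the only point of $X_s$ at which $F_s$ is not a submersion. So
$\Delta^*\times\{s\}$ avoids the discriminant, and the $e_j(s)$ extend to
a frame over $\Delta^*$.

The middle homology of the Milnor fiber at $x_s$ embeds as a direct
summand in that of a nearby smooth fiber of $\Phi$, see [11, Ch.~7]. Both
groups are free of rank $\mu$, so they coincide. This identifies the
local system of the germ at $x_s$ with the one on $\Delta^*\times\{s\}$.
Restriction to $A$ identifies the latter with the local system of
$(X,f)$, and this is the marking.

By 1.1, the lattice $L(X_s,f_s)$ is generated by the periods of
polynomials. Hence the germs of the $e_j(s)$ at $t=0$ form a basis of it.
From (3.1.2) we obtain
$$
L_s=\{\text{holomorphic sections over $\Delta^*$ whose germ at $0$ lies in
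$L(X_s,f_s)$}\}.\leqno(3.3.1)
$$

\para
{\bf 3.4.~Proof of Theorem~2.}
By (3.3.1) the marked lattice determines $L_s$. So $(a)$ follows from
Theorem~1.

Two marked lattices are isomorphic exactly when they differ by an
automorphism of the integral local system of $(X,f)$. These automorphisms
form a subgroup of $GL_\mu(\bZ)$, which is countable. Thus $(a)$ implies
$(b)$.

By the versality of (0.2), a family as in $(c)$ is induced by a
holomorphic map $\varphi:(\bC,0)\to(S,0)$. The constancy of the Milnor
numbers shows that $\varphi$ takes values in $S_\mu$. Its image is
countable by $(b)$. Hence $\varphi$ is constant and the family is
trivial.

\para
{\bf 3.5.~Proof of Corollary~1.}
Let $w_1,\dots,w_N$ be the weights. For $\lambda>0$ put
$\lambda\cdot x=(\lambda^{w_j}x_j)_j$ and
$\lambda\cdot s=(\lambda^{\nu_j}s_j)_j$. The components of $F_s$ satisfy
$$
F_{s,i}(\lambda\cdot x)=\lambda^{d_i}F_{\lambda\cdot s,\,i}(x),
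\leqno(3.5.1)
$$
and $\lambda\cdot s\to0$ as $\lambda\to0$ for $s\in S_+$.

Condition (0.1) along the unit sphere, and the transversality of $X$ and
$Y$ to this sphere, persist for small $s$. If moreover $s\in S_+$, then
by (3.5.1) they hold along the image of the sphere under every
$\lambda\in(0,1]$. So these germs have a common Milnor ball and constant
Milnor numbers, and a neighborhood of $0$ in $S_+$ is contained in
$S_\mu$. By (3.5.1), the local systems of the germs $(X_s,f_s)$ then form
a locally constant family over all of $S_+$. This defines the marking for
every $s\in S_+$.

The map $x\mapsto\lambda\cdot x$ takes the fiber of $f_{\lambda\cdot s}$
over $t$ to the fiber of $f_s$ over $\lambda^{d_k}t$. It depends
continuously on $\lambda$ and is the identity for $\lambda=1$, so it
induces parallel transport on cohomology. Consequently
$$
L(X_{\lambda\cdot s},f_{\lambda\cdot s})=R_\lambda\,L(X_s,f_s),
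$$
where $R_\lambda$ is the automorphism of $G$ given by the substitution
$t\mapsto\lambda^{d_k}t$ followed by radial parallel transport. It does
not depend on $s$. If $s,s'\in S_+$ have the same marked lattice, then so
do $\lambda\cdot s$ and $\lambda\cdot s'$. For small $\lambda$ these two
points coincide by Theorem~2$(a)$, and hence $s=s'$.

\para
{\bf 3.6.~Remarks.}
(i) Let $X=\{z^2-xy=t^m\}\subset\bC^4$ and $f=t$. Then
$T\simeq\bC[t]/(t^m)$, and the miniversal deformation is $z^2-xy=p_s(t)$,
where $p_s$ runs over the monic polynomials of degree $m$ near $t^m$. The
module $L_s$ is generated by $\sqrt{p_s}$. It determines the roots of
$p_s$ with their multiplicities, in agreement with Theorem~1.

\medskip
(ii) For the analogous family of curves $xy=p_s(t)$, the period of $[1]$
over the vanishing cycle is a nonzero constant. So $L_s$ is independent
of $s$, and Theorem~1 does not hold for $n=1$.

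\medskip
(iii) Let $k=1$ and $f=x^3+y^3+z^3$. By homogeneity $[1]$ is a flat
section, so $P(1)=0$ although $1\ne0$ in $T$. Thus the last assertion of
Theorem~3 needs a hypothesis on $Y$. In Proposition~2.5 one can take here
for $\eta$ the pull-back of a nonzero holomorphic $1$-form on the
elliptic curve $Y^*/\bC^*$.

\end{document}
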